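\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\lan}{\overset{L}{\rightarrow}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Lantern substitutions and genus two Lefschetz fibrations]
{Ten lantern substitutions and the geography\\ of genus two Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Building on work of A. Akhmedov and J.-Y. Park, we show that the genus two Lefschetz fibration on $K3\#2\CPb$ admits ten successive lantern substitutions, and that it does not admit eleven. The result is an irreducible symplectic $4$-manifold homeomorphic to $3\CP\#11\CPb$. This manifold lies on the line $K^2=6\chi_h-4$, the upper bound for simply connected genus two Lefschetz fibrations, and we construct minimal simply connected examples at all the larger points of this line. Using these examples, we determine every pair $(n,s)$ for which there is a genus two Lefschetz fibration over $S^2$ with $n$ nonseparating and $s$ separating vanishing cycles.
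\end{abstract}

\maketitle

\section{Introduction}

A Lefschetz fibration over $S^2$ is encoded by a product of right handed Dehn twists which equals the identity, and in genus at least two its total space is symplectic \cite{GS}. Relations among Dehn twists therefore become surgeries on symplectic $4$-manifolds. In particular, H. Endo and Y. Gurtas \cite{EG} identified the lantern substitution with the rational blowdown of a $-4$ sphere. We say that a genus two fibration has \emph{type} $(n,s)$ if it has $n$ nonseparating and $s$ separating vanishing cycles. The number $n+2s$ is always a multiple $10k$ of ten, and a lantern substitution fixes $k$ and raises $s$ by one. It is natural to ask how far $s$ can be raised, by lantern substitutions or by any other means.

A. Akhmedov and J.-Y. Park \cite{AP} applied six lantern substitutions to the fibration of type $(30,0)$ on $K3\#2\CPb$ and obtained an exotic $3\CP\#15\CPb$. Park \cite{Pa} later found seven. Using fiber sums, R. \.I. Baykur and M. Korkmaz \cite{BK} constructed genus two fibrations on exotic copies of $3\CP\#q\CPb$ for $12\le q\le 19$, and K. Nakamura \cite{Na} added the case $q=11$. Nakamura also showed that a genus two fibration satisfies $2\chi_h-6\le K^2\le 6\chi_h-3$, with $K^2\le 6\chi_h-4$ if it is simply connected. He realized the points of this region with $0\le K^2\le \frac{11}{2}\chi_h-3$ by minimal simply connected fibrations. On the line $K^2=6\chi_h-3$ lie G. Xiao's fibrations \cite{Xi} of types $(4,3)$, $(6,7)$ and $(12,19)$, whose monodromies were recently computed by Z. Szab\'o \cite{Sz}.

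In this article, we settle both questions. First, the largest number of successive lantern substitutions that can be applied to the fibration on $K3\#2\CPb$ is ten (Theorem~\ref{ten}). Second, for every $k\ge3$ there is a genus two fibration with $s=4k-2$, or equivalently $K^2=6\chi_h-4$, on an irreducible exotic $(2k-3)\CP\#(4k-1)\CPb$ (Theorem~\ref{line}). To our knowledge, only finitely many points of this line had been realized before. Third, we obtain the complete geography (Theorem~\ref{geo}). The types that occur are exactly
\[
(6,2),\ (4,3),\ (6,7),\ (12,19),\quad\text{and}\quad (10k-2s,\,s)\ \text{ with }\ k\ge 2,\ \ 0\le s\le 4k-2,
\]
and minimal simply connected fibrations fill exactly the region $\max(0,2\chi_h-6)\le K^2\le 6\chi_h-4$. Our concern is with the fibrations; exotic structures on much smaller manifolds with $b_2^+=3$ are known by other methods (see \cite{BK} and its references).

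The main new construction starts from two copies of an elliptic fibration with singular fibers $I_1$, $I_2$, $I_5$ and $I_{10}$. We place their monodromies on the two halves of a genus two surface and use lantern relations to combine corresponding fibers. Two devices are borrowed. As in \cite{Pa}, we recognize the fibration on $K3\#2\CPb$ by a theorem of Siebert and Tian. The way we find one more lantern in a fiber sum with a relator of type $(4,3)$, which gives the tenth substitution and the step from even to odd $k$, is due to Nakamura \cite{Na}. Our fibration of type $(10,10)$ is accordingly of the same kind as his, and what is new about it is that it comes from $K3\#2\CPb$.

Section 2 collects the relations in the mapping class group that we use. In Section 3, we recall the invariants of genus two fibrations and prove a new restriction on their types. Sections 4 and 5 deal with rational blowdowns and with minimality. The main theorems are stated and proved in Section 6.

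\section{Mapping Class Groups}

Let $\Sigma_2$ be a closed oriented surface of genus two, $M_2$ its mapping class group, and $c_1,\dots,c_5$ the standard chain of simple closed curves. We use the same letter for a curve, for the right handed Dehn twist about it, and, once it is oriented, for its homology class. Maps are composed from right to left, so ${}_g c=gcg^{-1}$ is the twist about $g(c)$.

\begin{defn}
A \emph{word} is a finite sequence of right handed twists about essential curves, and a \emph{relator} is a nonempty word whose product is $1$. A word has \emph{type} $(n,s)$ if $n$ of its curves are nonseparating and $s$ are separating. The word ${}_gU$ is obtained by conjugating every factor of $U$ by $g$. We write $U\sim V$ if $U$ and $V$ are related by \emph{Hurwitz moves} $a\cdot b\leftrightarrow {}_ab\cdot a$.
\end{defn}

Words are defined with the sign $:=$, while $U=V$ means that the products agree in $M_2$. Let $r\in M_2$ be the rotation of order two with $r(c_i)=c_{6-i}$. We abbreviate ${}_rU$ to $\overline U$.

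\subsection{Braid Relation and Hurwitz Moves}

Twists about disjoint curves commute. If $a$ and $b$ meet once, then $aba=bab$, and hence
\begin{equation}\label{braid}
a\cdot b\ \sim\ {}_ab\cdot a\ \sim\ b\cdot{}_ab .
\end{equation}
The following rules are standard.

\begin{lem}\label{moves}
\begin{enumerate}
\item Any subsequence of a word can be brought to the front by Hurwitz moves which change only the other factors.
\item If a twist $t$ commutes with the product of $U$, then $tU\sim Ut$. In particular, a relator can be permuted cyclically, and it can be moved as a block through any word.
\item If $U$ and $V$ are relators and $g$ lies in the group generated by the factors of $U$, then $U\cdot V\sim U\cdot{}_gV$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from $Ut\sim t\cdot{}_{t^{-1}}U$, and part (2) from $Ut\sim{}_Ut\cdot U$. For (3), move $V$ next to a factor $t$ of $U$, use $tV\sim{}_tV\cdot t$, and move ${}_tV$ back.
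\end{proof}

\subsection{Chain and Lantern Relations}

For $1\le i\le4$, put
\[
T_i=(c_ic_{i+1})^3=c_i^2c_{i+1}c_i^2c_{i+1}=c_ic_{i+1}^2c_ic_{i+1}^2 .
\]
This element commutes with $c_i$ and $c_{i+1}$. On homology it is $-1$ on the span of these two curves and $+1$ on the orthogonal complement. By the chain relations \cite{FM}, $\delta_i=T_i^2$ is the twist about the separating curve which bounds a neighborhood of $c_i\cup c_{i+1}$, and
\begin{equation}\label{chain}
(c_2c_1^2c_3)^3=(c_1c_2c_3)^4=c_5^2,\qquad T_4\,c_3c_4c_5^2c_4c_3=(c_3c_4c_5)^4=c_1^2 .
\end{equation}
In each case the first two expressions are standard forms of the full twist in the braid group on four strands. We write $\delta=\delta_1=\delta_4$.

By \eqref{chain} we have $(T_4c_3)^2=T_4c_3c_4c_5^2c_4c_5^2c_3=c_1^2c_5^2$. This is the lantern relation on the four-holed sphere obtained by cutting along $c_1$ and $c_5$:
\begin{equation}\label{L1}
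c_1^2c_5^2=x\,\delta\,c_3,\qquad x=T_4(c_3).
\end{equation}
The element $c_3c_4c_5c_3c_4c_3$ exchanges $c_3$ and $c_5$ and fixes $c_1$ and $c_4$. Conjugating by it gives
\begin{equation}\label{L2}
c_1^2c_3^2=y\,\delta_3\,c_5,\qquad y=T_3(c_5).
\end{equation}

\subsection{Action on the Fundamental Group}\label{pi}

Let $\nc U$ be the normal subgroup of $\pi_1(\Sigma_2)$ generated by the curves of a word $U$, and put $G(U)=\pi_1(\Sigma_2)/\nc U$. The twist about a curve in $\nc U$ induces the identity on $G(U)$. It follows that $\nc U$ is unchanged by Hurwitz moves, and is invariant under the group generated by the factors of $U$.

For computations, we view $\pi_1(\Sigma_2)$ as the subgroup of words of even length in
\[
\Gamma=\langle u_1,\dots,u_6\mid u_1^2,\dots,u_6^2,\ u_1u_2u_3u_4u_5u_6\rangle ,
\]
the orbifold fundamental group of the quotient of $\Sigma_2$ by the hyperelliptic involution. The generators can be chosen so that the curve $c_i$ is $u_iu_{i+1}$ and the twist $c_i$ acts by Artin's formula
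\[
u_i\mapsto u_iu_{i+1}u_i,\qquad u_{i+1}\mapsto u_i,\qquad u_j\mapsto u_j\quad (j\ne i,i+1).
\]
Then $T_i$ sends $u_j$ to $wu_jw^{-1}$ for $i\le j\le i+2$, where $w=u_iu_{i+1}u_{i+2}$, and fixes the other generators. The hyperelliptic involution preserves every simple closed curve up to isotopy and orientation. Thus the normal closure of a set of such curves may be computed in $\Gamma$. Note that $c_1,c_2,c_3,c_4$ normally generate $\pi_1(\Sigma_2)$.

\section{Lefschetz Fibrations}

All our Lefschetz fibrations have base $S^2$, are relatively minimal, and have at least one singular fiber, with one node in each. In genus two they correspond to relators in $M_2$, and Hurwitz equivalent relators give isomorphic fibrations. If $X$ is the total space for a relator $U$, then $\pi_1(X)$ is a quotient of $G(U)$; see \cite{GS}. Since $c_1$ denotes a twist, we write $K^2$ for the Chern number $2e+3\sigma$.

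\begin{lem}[{\cite{Ma}, \cite[Lemmas 4 and 5, with the proof of the latter]{BK}}]\label{inv}
Let $X\to S^2$ be a genus two Lefschetz fibration of type $(n,s)$. Then $n>0$, $n+2s=10k$ for an integer $k\ge1$, and
\[
e=n+s-4,\qquad \sigma=-\tfrac15(3n+s),\qquad \chi_h=k-1,\qquad K^2=2k+s-8 .
\]
Moreover, $b_2^-\ge s+1$ and $n+7s\ge20$.
\end{lem}

The relator $\varrho:=(c_5c_4c_3c_2c_1)^6$ defines the fibration on $K3\#2\CPb$ considered in \cite{AP}. We recognize it by the following case of the theorem of Siebert and Tian \cite{ST}, in the form given in \cite[Theorem 9]{Au}.

\begin{thm}\label{ST}
Any two relators of type $(30,0)$ whose factors generate $M_2$ are Hurwitz equivalent.
\end{thm}

The inequalities in the next proposition are known \cite{BK,Na}. The new part is the list in the case $s=4k-1$. It is a topological counterpart, at the level of types, of Xiao's description \cite{Xi} of holomorphic genus two fibrations whose fibers cover a fixed elliptic curve.

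\begin{prop}\label{bound}
Let $X\to S^2$ be a genus two Lefschetz fibration of type $(n,s)$, with $n+2s=10k$. Then either $s\le 4k-2$, or $b_1(X)=2$ and $(n,s)$ is one of $(4,3)$, $(6,7)$, $(12,19)$.
\end{prop}

\begin{proof}
Lemma~\ref{inv} gives $b_2^-=8k-s-3+b_1\ge s+1$, so $s\le 4k-2+b_1/2$. Let $V\subset H_1(\Sigma_2;\mathbb R)$ be the span of the nonseparating vanishing cycles $v_1,\dots,v_n$, so that $b_1\le 4-\dim V$. If $V$ were isotropic, the product of the twists would act by $w\mapsto w\pm\sum(v_i\cdot w)v_i$. Pairing with $w$ shows that this is not the identity. Hence $V$ is not isotropic, and $b_1\le2$.

Suppose that $s>4k-2$. Then $b_1=\dim V=2$ and $s=4k-1$. So $n=2k+2$ is even and $s=2n-5$. We have $H_1(\Sigma_2;\mathbb R)=V\oplus V^\perp$, and the monodromy is trivial on $V^\perp$. On the lattice $V\cap H_1(\Sigma_2;\mathbb Z)$, the intersection form is $d$ times a unimodular form for some integer $d\ge1$. Identify this lattice, with the unimodular form, with the first homology of a torus. Each $v_i$ is primitive, so its twist acts as the $d$-th power of a right handed twist of the torus. We obtain a torus fibration $Z\to S^2$ with $n$ singular fibers, all of type $I_d$. It splits into a genus one Lefschetz fibration with $nd$ nodes, so $\sigma(Z)=-\frac23nd$ \cite{GS}.

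Let $X_0$ and $Z_0$ be the surface bundles left after removing neighborhoods of the singular fibers. By Meyer \cite{Me}, the signature of such a bundle is a function of its real symplectic monodromy representation. This function is additive under orthogonal sums and vanishes on trivial representations. Thus $\sigma(X_0)=\sigma(Z_0)$. The neighborhood of a singular fiber of $X$ has signature $0$ or $-1$ according as the fiber is irreducible or reducible, and that of an $I_d$ fiber has signature $1-d$. By Novikov additivity,
\[
-\tfrac15(3n+s)+s=\sigma(X_0)=\sigma(Z_0)=-\tfrac23nd+n(d-1),
\]
that is, $12s=n(5d-6)$. Substituting $s=2n-5$ gives $n(6-d)=12$. Since $n$ is even and $d\geq1$, we get $n=4$, $6$ or $12$.
\end{proof}

\section{Rational Blowdown and Lantern Substitutions}

The complement of a four-holed sphere with essential boundary in $\Sigma_2$ consists of two annuli. So every lantern relation on such a subsurface equates $a^2b^2$ with a product of three twists, where $a$ and $b$ are disjoint, nonisotopic, nonseparating curves. One of the three new curves is separating. Each of the other two bounds a pair of pants together with $a$ and $b$, and their homology classes are $a+b$ and $a-b$.

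A \emph{lantern substitution} replaces a subword $a^2b^2$ by these three twists. It changes the type from $(n,s)$ to $(n-2,s+1)$. We write $U\lan U'$ if $U'$ is obtained from $U$ by Hurwitz moves and exactly one lantern substitution. Recall that the rational blowdown along $C_2$ \cite{FS} replaces a neighborhood $C_2$ of a $-4$ sphere by a rational homology ball.

\begin{thm}[Endo--Gurtas \cite{EG}]\label{EG}
If $U\lan U'$ are relators, then the total space for $U'$ is a rational blowdown along $C_2$ of the total space for $U$.
\end{thm}

\begin{lem}\label{group}
Let $U\lan U'$ by a substitution on $a^2b^2$. Then the curves of $U$ and of $U'$ span the same subspace of $H_1(\Sigma_2;\mathbb Q)$, and $G(U)$ is a quotient of $G(U')$. If $a\in\nc{U'}$, then $G(U)=G(U')$.
\end{lem}

\begin{proof}
The first claim follows from the homology classes given above. The fundamental group of the four-holed sphere is generated by boundary loops, so $\nc{U'}\subset\nc U$. If $a\in\nc{U'}$, the pair of pants bounded by $a$, $b$ and a new curve shows that $b\in\nc{U'}$. Hence $\nc U\subset\nc{U'}$.
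\end{proof}

\section{Symplectic Minimality}

Nonminimal genus two fibrations were studied by I. Smith \cite{Sm} and Y. Sato \cite{Sa}. The following criterion comes from their circle of ideas, and we include a proof.

\begin{lem}\label{min}
Let $X\to S^2$ be a genus two Lefschetz fibration with $b_2^+>1$, $K^2\ge0$ and $s\ge2$. Then $X$ is minimal. If $X$ is also simply connected, then it is irreducible, and it is homeomorphic but not diffeomorphic to $b_2^+\CP\#\,b_2^-\CPb$.
\end{lem}

\begin{proof}
Choose a symplectic form and a compatible almost complex structure $J$ for which all fibers are $J$-holomorphic. The fiber class $F$ has $K\cdot F=2$, and a component $C$ of a reducible fiber has $C^2=-1$ and $K\cdot C=1$. Since $b_2^+>1$, Taubes' theorem \cite{Ta} represents $K$ by a positive integral combination of irreducible $J$-holomorphic curves. If $X$ is not minimal, it also gives such a representative for the class of a symplectic $-1$ sphere.

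In that case some irreducible curve $E$ has $K\cdot E<0$. By positivity of intersections, $E$ is a component of the curve representing $K$, and $E^2<0$. Adjunction gives $E^2=K\cdot E=-1$, so $E$ is not contained in a fiber. Write $K=E+D$ with $D$ effective. Then $D\cdot E=0$, $K^2=D^2-1$, and $D\cdot F$ is $0$ or $1$. If $D\cdot F=0$, then $D$ is supported in fibers, so $D^2\le0$ and $K^2<0$. Therefore $E$ is a section and $D=S+V$, where $S$ is a section and $V$ is supported in fibers.

Suppose that $S=E$. Then $V\cdot E=1$. In each reducible fiber, the component $C$ which meets $E$ has $V\cdot C=K\cdot C-2=-1$, so it occurs in $V$. This forces $s\le1$.

Suppose that $S\neq E$. Then $S\cdot E=V\cdot E=0$. A component $C$ of $V$, of multiplicity $\mu\geq1$, must lie in a reducible fiber whose other component meets $E$ and does not occur in $V$. This gives $1=K\cdot C=S\cdot C-\mu\le0$, so in fact $V=0$. Now $K\cdot S=S^2$, and adjunction yields $S^2=-1$ and $K^2=-2$. Each case contradicts the hypotheses, so $X$ is minimal.

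A minimal simply connected symplectic $4$-manifold is irreducible \cite{HK}. The intersection form of $X$ is odd because $C^2=-1$, so Freedman's theorem \cite{Fr} gives the homeomorphism type.
\end{proof}

\section{Construction of exotic 4-manifolds via lantern substitutions}

In this section, we first carry out ten lantern substitutions on $\varrho$. We then construct fibrations with $s=4k-2$ for all larger $k$, and deduce the geography.

\begin{thm}\label{ten}
There is a sequence of ten lantern substitutions
\[
\varrho=(c_5c_4c_3c_2c_1)^6\ \lan\ \varrho_1\ \lan\ \cdots\ \lan\ \varrho_{10}
\]
with $G(\varrho_j)=1$ for all $j$. The total space $X(j)$ for $\varrho_j$ is obtained from $K3\#2\CPb$ by $j$ successive rational blowdowns along $C_2$. For $2\le j\le10$, it is an irreducible symplectic $4$-manifold homeomorphic but not diffeomorphic to $3\CP\#(21-j)\CPb$. No sequence of eleven lantern substitutions starts at $\varrho$.
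\end{thm}

The proof needs some notation and two lemmas. Put
\[
p=T_3T_4(c_3),\qquad d_{i,j}=c_1^ic_3^j(c_2).
\]
The map $T_3T_4$ fixes the curves $c_1$ and $c_4$. So $p$ is disjoint from $c_1$, is not isotopic to it, and meets $c_4$ once. Orient the curves so that $c_1+c_3+c_5=0$ in homology. Then, up to sign,
\begin{equation}\label{classes}
y=2c_1+c_5,\qquad p=3c_1+c_5\qquad\text{in } H_1(\Sigma_2;\mathbb Z).
\end{equation}
Define the words
\begin{gather*}
M:=y\cdot\delta_3,\qquad N_0:={}_y\delta_3\cdot{}_{y^2}\delta_3\cdot{}_{pT_3}\delta,\qquad N:=N_0\cdot p,\\
A:=d_{0,0}\,d_{2,1}\,d_{4,2},\qquad B:=d_{1,-1}^2\,d_{2,0}\,d_{4,2}.
\end{gather*}
Thus $M$ has type $(1,1)$ and $N$ has type $(1,3)$.

\begin{lem}\label{blocks}
We have
\[
c_1^2c_3^2\lan Mc_5,\qquad M^2c_1^2\lan Nc_3,\qquad c_1^2A\sim c_3B .
\]
In $M_2$ we have $M=c_1^2c_3^2c_5^{-1}$, $N=c_1^6c_3^3c_5^{-2}$, $A=N^{-1}$ and $B=M^{-2}$. In particular, $W:=NA$ is a relator of type $(4,3)$ and $M^2B$ is a relator of type $(6,2)$.
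\end{lem}

\begin{proof}
The first substitution is \eqref{L2}. Conjugating \eqref{L1} by $T_3$ gives the lantern relation $c_1^2y^2=p\cdot{}_{T_3}\delta\cdot c_3$. Hence
\[
M^2c_1^2\ \sim\ {}_y\delta_3\cdot{}_{y^2}\delta_3\cdot y^2c_1^2\ \lan\ {}_y\delta_3\cdot{}_{y^2}\delta_3\cdot p\cdot{}_{T_3}\delta\cdot c_3\ \sim\ Nc_3 .
\]
These two substitutions determine the products of $M$ and $N$. Each $d_{i,j}$ meets both $c_1$ and $c_3$ once, so \eqref{braid} reads
\begin{equation}\label{d}
c_1d_{i,j}\sim d_{i+1,j}c_1\sim d_{i,j}d_{i+1,j},\qquad
c_3d_{i,j}\sim d_{i,j+1}c_3\sim d_{i,j}d_{i,j+1}.
\end{equation}
Therefore $c_1^2d_{0,0}\sim c_1d_{0,0}d_{1,0}\sim d_{1,0}c_1d_{1,0}\sim d_{1,0}^2d_{2,0}$, and
\[
c_1^2A\ \sim\ d_{1,0}^2\,d_{2,0}\,d_{2,1}\,d_{4,2}\ \sim\ d_{1,0}^2\,c_3\,d_{2,0}\,d_{4,2}\ \sim\ c_3B .
\]
Finally, let $\tau=c_1^2c_3$. By \eqref{chain}, $A\tau^3=(c_2\tau)^3=c_5^2$. So $A=N^{-1}$, and $B=c_3^{-1}c_1^2A=M^{-2}$.
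\end{proof}

Relators of types $(4,3)$ and $(6,2)$ are well known \cite{Xi,BK,Ma}. What we need is the particular form given above.

\begin{lem}\label{loops}
\begin{enumerate}
\item The curve $c_2=d_{0,0}$ lies in $\nc{d_{2,1},d_{4,2}}$.
\item The group $\pi_1(\Sigma_2)/\nc{c_2,c_4,p}$ is cyclic.
\end{enumerate}
\end{lem}

\begin{proof}
We compute in the group $\Gamma$ of Section~\ref{pi}.

(1) After applying $\tau^{-1}$, we must show that $\tau^{-1}(c_2)\in\nc{c_2,\tau(c_2)}$. We have
\[
\tau(u_2u_3)=u_1u_2u_1\cdot u_3u_4u_3,\qquad \tau^{-1}(u_2u_3)=u_2u_1u_2u_1u_2\cdot u_4 .
\]
Once we set $u_3=u_2$, these two elements are conjugate by $u_2$.

(2) Killing $c_2$ and $c_4$ gives $u_2=u_3$ and $u_4=u_5$, and then $u_1=u_6$. With $w=u_3u_4u_5$, the curve $p$ is represented by
\[
T_3(u_3\cdot u_4u_5u_6\cdot u_4\cdot u_6u_5u_4)=w\cdot u_6\cdot wu_4w^{-1}\cdot u_6\cdot wu_5u_4w^{-1}.
\]
In the quotient this becomes $u_3u_6u_3u_4u_3u_6$. So killing $p$ expresses $u_4$ in terms of $u_3$ and $u_6$. The resulting group is generated by these two involutions, and its subgroup of words of even length is cyclic.
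\end{proof}

\begin{proof}[Proof of Theorem~\ref{ten}]
Let $H\subset M_2$ be the subgroup generated by $c_1,c_2,c_3$, and put
\[
A':={}_{c_1}A=d_{1,0}\,d_{3,1}\,d_{5,2},\qquad B':={}_{c_1}B=d_{2,-1}^2\,d_{3,0}\,d_{5,2},\qquad W':=NA'.
\]
By Lemma~\ref{blocks}, $W'$ and $M^2B'$ are relators, and $c_1^2A'\sim c_3B'$.

The word $B'B$ contains $d_{2,-1}$ to the left of $d_{2,0}$. By Lemma~\ref{moves}(1) and \eqref{d},
\[
B'B\sim c_3\,C
\]
for a word $C$ of seven nonseparating twists, whose product is $c_1^{-8}c_3^{-9}c_5^4$. The group generated by the factors of $B'B$ contains $c_3$, $d_{2,0}$ and $d_{3,0}$. By \eqref{d} it contains $c_1$, so it equals $H$. The factors of $AA'$ also generate $H$: we get $c_1$ from $d_{0,0}$ and $d_{1,0}$, and then $c_3$ from $d_{2,0}$ and $d_{2,1}$.

\smallskip
\emph{The initial word.} Consider
\[
\varrho_0:=c_1^6c_3^{12}c_5^2\cdot C\cdot\overline A .
\]
Since $\overline A=c_1^2c_3^{-3}c_5^{-6}$, this is a relator, and its type is $(30,0)$. The group generated by its factors contains $H$, $c_5$, and the first factor $c_4$ of $\overline A$. By Theorem~\ref{ST}, $\varrho_0\sim\varrho$.

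\smallskip
\emph{Substitutions 1 to 6.} The twists $c_1,c_3,c_5$ commute with the products of $M$, $\overline M$, $\overline N$ and $C$. By Lemma~\ref{moves}(2), we may move them freely across these blocks. We apply $c_1^2c_3^2\lan Mc_5$ three times, then $c_5^2c_3^2\lan\overline Mc_1$ twice, and then $c_1^2c_3^2\lan Mc_5$ once more. Substitutions of the first kind are made to the left of $C$, and those of the second kind to its right. The numbers of free twists $(c_1,c_3,c_5)$ change as follows:
\[
(6,12,2)\to(4,10,3)\to(2,8,4)\to(0,6,5)\to(1,4,3)\to(2,2,1)\to(0,0,2).
\]
We arrive at $\varrho_6:=M^4\cdot C\cdot\overline M{}^2c_5^2\cdot\overline A$.

\smallskip
\emph{Substitution 7.} Using $\overline M{}^2c_5^2\lan\overline Nc_3$, we get
\[
\varrho_6\ \lan\ M^4\cdot c_3C\cdot\overline W\ \sim\ M^2\,(M^2B')\,B\cdot\overline W\ \sim\ (M^2B)(M^2B')\,\overline W=:\varrho_7 .
\]

\smallskip
\emph{Substitutions 8 and 9.} The relator $\overline W$ contains the twist about $\overline p=T_2T_1(c_3)$. Let $h=(T_2T_1)^{-1}\in H$. By Lemma~\ref{moves}(3) we may replace $\overline W$ by ${}_h\overline W$, which begins with $c_3$ after a cyclic permutation. Now
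\[
M^2B\,c_3\ \sim\ M^2c_3B\ \sim\ M^2c_1^2A\ \lan\ Nc_3A\ \sim\ Wc_3 ,
\]
and in the same way $M^2B'c_3\lan W'c_3$. The twist $c_3$ is returned each time. Placing the relator ${}_h\overline W$ after each of the two blocks in turn, we obtain
\[
\varrho_7\ \lan\ \varrho_8\ \lan\ \varrho_9:=W\cdot W'\cdot{}_h\overline W .
\]

\smallskip
\emph{Substitution 10.} The curves $c_1$ and $c_3$ lie in the same $H$-orbit, so there is $g\in H$ with $g(\overline p)=c_1$. By Lemma~\ref{moves}(3), $\varrho_9\sim WW'\cdot{}_g\overline W$, and ${}_g\overline W\sim Zc_1$ for a word $Z$ of length six. Cyclic permutations and \eqref{d} give
\begin{align*}
WW'&\sim (d_{2,1}d_{4,2}N_0\,p\,d_{0,0})\,(d_{1,0}d_{3,1}d_{5,2}N_0\,p)\\
&\sim d_{2,1}d_{4,2}N_0\cdot p\,c_1\cdot d_{0,0}d_{3,1}d_{5,2}N_0\cdot p\\
&\sim {}_p(d_{2,1}d_{4,2}N_0)\cdot p^2c_1\cdot d_{0,0}d_{3,1}d_{5,2}N_0 .
\end{align*}
Inserting the relator $Zc_1$ in front of $p^2$, we find
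\[
\varrho_9\ \sim\ {}_p(d_{2,1}d_{4,2}N_0)\cdot Z\cdot c_1^2p^2\cdot d_{0,0}d_{3,1}d_{5,2}N_0 .
\]
A lantern substitution on $c_1^2p^2$ yields a relator $\varrho_{10}$ of type $(10,10)$.

\smallskip
\emph{The fundamental group.} By Lemma~\ref{moves}(3) we also have $\varrho_9\sim WW'\overline W$. So $\nc{\varrho_9}$ contains $c_2$ and $c_4$. It is invariant under $H$, so it also contains $c_1$ and $c_3$, and $G(\varrho_9)=1$. The factors $d_{0,0}$, $d_{3,1}$ and $d_{5,2}$ survive in $\varrho_{10}$. Lemma~\ref{loops}(1), conjugated by $c_1$, shows that $d_{1,0}\in\nc{\varrho_{10}}$. Since $d_{0,0}d_{1,0}\sim c_1d_{0,0}$, we get $c_1\in\nc{\varrho_{10}}$. By Lemma~\ref{group}, $G(\varrho_{10})=1$, and then $G(\varrho_j)=1$ for all $j$.

\smallskip
\emph{Conclusion.} The manifold $X(j)$ is simply connected and its fibration has type $(30-2j,j)$. Thus $b_2^+=3$, $b_2^-=21-j$ and $K^2=j-2$. The statements about $X(j)$ follow from Theorem~\ref{EG} and Lemma~\ref{min}. Finally, by Lemma~\ref{group}, any sequence of $j$ lantern substitutions on $\varrho$ produces a fibration with $b_1=0$, $k=3$ and $s=j$. Proposition~\ref{bound} gives $j\le10$.
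\end{proof}

\begin{thm}\label{line}
For every $k\ge3$ there is a relator $Y_k$ of type $(2k+4,\,4k-2)$ with $G(Y_k)=1$. Its total space is a minimal, irreducible symplectic $4$-manifold with $K^2=6\chi_h-4$, which is homeomorphic but not diffeomorphic to $(2k-3)\CP\#(4k-1)\CPb$.
\end{thm}

Again we begin with two lemmas. The first one combines two fibers of type $I_q$, one from each half of $\Sigma_2$, into a word with only two nonseparating twists. Let $\theta=T_4r$, which takes the curves $(c_1,c_3,c_5)$ to $(c_5,x,c_1)$, and define
\[
F_2:=c_3\cdot x,\qquad F_5:=M\cdot{}_\theta M\cdot{}_{x^{-1}}\delta,\qquad
F_{10}:=N\cdot{}_\theta N\cdot{}_{x^{-2}}\delta\cdot{}_{x^{-1}}\delta .
\]
These words have types $(2,0)$, $(2,3)$ and $(2,8)$.

\begin{lem}\label{F}
For $q=2,5,10$ we have $F_q=c_1^qc_5^q\,\delta^{-1}$ in $M_2$.
\end{lem}

\begin{proof}
The twists $c_1$ and $c_5$ commute with $x$, $\delta$ and $c_3$. By \eqref{L1}, the element $\Lambda=c_1^2c_5^2$ therefore equals both $\delta c_3x$ and $c_3x\delta$. Hence
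\begin{align*}
\delta^{-1}\Lambda&=c_3x,\\
\delta^{-1}\Lambda^2&=c_3\,\Lambda\,x=c_3^2x^2\cdot{}_{x^{-1}}\delta,\\
\delta^{-1}\Lambda^3&=c_3^2\,\Lambda\,x^2\cdot{}_{x^{-1}}\delta=c_3^3x^3\cdot{}_{x^{-2}}\delta\cdot{}_{x^{-1}}\delta .
\end{align*}
By Lemma~\ref{blocks}, $M\cdot{}_\theta M=c_1c_5\,c_3^2x^2$ and $N\cdot{}_\theta N=c_1^4c_5^4\,c_3^3x^3$. The three identities follow.
\end{proof}

The second lemma supplies the elliptic fibrations. Let $P$ be the one-holed torus which is bounded by $\delta$ and contains $c_1$ and $c_2$. A nonseparating curve in $P$ is determined by a primitive class $\pm v\in H_1(P;\mathbb Z)$. To avoid confusion with sums of classes, we now write $t_v$ for its twist.

\begin{lem}\label{torus}
For every $m\ge2$ there is a factorization
\[
\delta^m=t_{v_1}^{q_1}t_{v_2}^{q_2}\cdots t_{v_{2m+2}}^{q_{2m+2}}
\]
by nonseparating curves in $P$, in which the exponents $1$ and $5$ each occur twice and the exponents $2$ and $10$ each occur $m-1$ times. It can be chosen to contain the factors $t_{c_1}^{10}$, $t_{c_2}$ and $t_v^5$, where $v=\pm3c_1\pm c_2$.
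\end{lem}

\begin{proof}
Call a pair $(a,b)$ of oriented curves in $P$ a \emph{basis} if they meet once and $t_a(b)=b-a$, $t_b(a)=a+b$. Any ordered pair of curves meeting once can be oriented in this way, and a change of determinant one takes a basis to a basis. The element $T=T_1$ is central in the group generated by $c_1$ and $c_2$, and $T^2=\delta$. For every basis we have $T=t_a^2t_bt_a^2t_b=t_at_b^2t_at_b^2$, which we rewrite as
\[
\text{(i)}\ \ T=t_a^2\,t_{a+b}^2\,t_b^2,\qquad
\text{(ii)}\ \ T=t_a^4\,t_{2a+b}\,t_b,\qquad
\text{(iii)}\ \ T=t_a\,t_{a+2b}\,t_b^4 .
\]
Since $T$ is central, inserting one of these words anywhere in a product multiplies the product by $T$.

Insert (iii) for the basis $(a,2a+b)$ after $t_a^4$ in (ii). This gives
\begin{equation}\label{5511}
\delta=t_a^5\,t_{5a+2b}\,t_{2a+b}^5\,t_b .
\end{equation}
A cyclic permutation of (i) for the basis $(b,-a)$ is $T=t_{b-a}^2t_a^2t_b^2$. Inserting (iii) after $t_a^2$ gives
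\begin{equation}\label{6321}
\delta=t_{b-a}^2\,t_a^3\,t_{a+2b}\,t_b^6=t_a^3\,t_{2a+b}^2\,t_{a+2b}\,t_b^6 .
\end{equation}
These are two of the configurations in Beauville's list \cite{Be}.

Let $m=2$. In (i), insert (iii) for $(a,a+b)$ after $t_a^2$, and insert (ii) for $(a+b,b)$ before $t_b^2$. We get $T^3=t_a^3\,t_{3a+2b}\,t_{a+b}^{10}\,t_{2a+3b}\,t_b^3$. Multiply on the right by $T=t_b^2t_{b-a}^2t_a^2$ and conjugate by $t_a^2$:
\begin{equation}\label{m2}
\delta^2=t_a^5\,t_{3a+2b}\,t_{a+b}^{10}\,t_{2a+3b}\,t_b^5\,t_{b-a}^2 .
\end{equation}

Now let $m\ge3$. The two middle curves in \eqref{5511} meet once. Moving the fifth power to the left, we can write \eqref{5511} as $\delta=t_a^5\cdot t_{a'}^5t_{b'}\cdot t_b$ for a new basis $(a',b')$. Insert the same identity for $(a',b')$ between $t_{a'}^5$ and $t_{b'}$, and repeat. For $j=m-2$ we obtain bases $(a_i,b_i)$ with
\begin{equation}\label{long}
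\delta^{j}=t_{a_0}^5\,t_{a_1}^{10}\cdots t_{a_{j-1}}^{10}\cdot t_{a_j}^5t_{b_j}\cdot t_{b_{j-1}}^2\cdots t_{b_1}^2\,t_{b_0}.
\end{equation}
Rename $(a_j,b_j)$ as $(a,b)$. Inserting (i) for $(a,b)$ and then (i) for $(a+b,b)$, we find
\[
t_a^5t_b\,\delta=t_a^7\,t_{a+b}^2\,t_b^3\,T=t_a^7\,t_{a+b}^4\,t_{a+2b}^2\,t_b^5 .
\]
Inserting \eqref{6321} for $(a,a+b)$ after $t_a^7$ gives
\begin{equation}\label{end}
t_a^5t_b\,\delta^2=t_a^{10}\,t_{3a+b}^2\,t_{3a+2b}\,t_{a+b}^{10}\,t_{a+2b}^2\,t_b^5 .
\end{equation}
Replacing $t_{a_j}^5t_{b_j}$ in \eqref{long} by the right side of \eqref{end} yields a factorization of $\delta^m$ with the required exponents.

Both \eqref{m2} and \eqref{end} contain $t_z^{10}$, $t_w$ and $t_b^5$, where $z=a+b$ and $w=3a+2b$. The curves $z$ and $w$ meet once, and $b=3z-w$. It remains to conjugate by a mapping class of $P$ which takes the unoriented curves $(z,w)$ to $(c_1,c_2)$.
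\end{proof}

\begin{proof}[Proof of Theorem~\ref{line}]
For $k=3$ we take $Y_3:=\varrho_{10}$.

\smallskip
\emph{The case $k=2m$ with $m\ge2$.} Take the factorization of Lemma~\ref{torus} and its conjugate by $r$. The latter is a factorization of $\delta^m$ supported on the other side of $\delta$. Twists on opposite sides commute, so
\begin{equation}\label{prod}
\prod_{i=1}^{2m+2}t_{v_i}^{q_i}\,t_{\overline v_i}^{q_i}=\delta^{2m},\qquad \overline v_i=r(v_i).
\end{equation}
For each $i$, choose $\psi_i$ in the group generated by $c_1$ and $c_2$ with $\psi_i(c_1)=v_i$. For the distinguished factor $t_{c_1}^{10}$, choose $\psi_i=1$. Then $\varphi_i=\psi_i\,r\psi_ir^{-1}$ commutes with $\delta$ and takes the curves $(c_1,c_5)$ to $(v_i,\overline v_i)$. The element $\varphi_iT_4$ has the same two properties. For the distinguished factor $t_v^5$, we will choose between $\varphi_i$ and $\varphi_iT_4$ below. Define
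\[
Y_{2m}:=U_1U_2\cdots U_{2m+2},\qquad
U_i:=\begin{cases}t_{v_i}\cdot t_{\overline v_i}&\text{if } q_i=1,\\ {}_{\varphi_i}F_{q_i}&\text{if } q_i=2,5,10.\end{cases}
\]
Exactly $2m$ of the exponents exceed $1$, and $\delta$ commutes with every twist in \eqref{prod}. By Lemma~\ref{F}, the product of $Y_{2m}$ is $\delta^{2m}\delta^{-2m}=1$. Each $U_i$ contains two nonseparating twists, and there are $2\cdot3+8(m-1)$ separating twists in all. So $Y_{2m}$ is a relator of type $(4m+4,\,8m-2)$.

The word $Y_{2m}$ contains the subwords $c_2c_4$ and $F_{10}$, and the latter contains $p$ and ${}_\theta p$. By Lemma~\ref{loops}(2), $G(Y_{2m})$ is cyclic. It is therefore the quotient of $H_1(\Sigma_2;\mathbb Z)$, which has basis $c_1,c_2,c_4,c_5$, by the classes of the vanishing cycles. By \eqref{classes}, these four curves give the relations
\[
c_2=c_4=0,\qquad 3c_1+c_5=0,\qquad c_1-3c_5=0 .
\]
So $c_1$ generates the group, and $10c_1=0$. The block $U_i$ belonging to $t_v^5$ contains the image of $y$. Modulo $c_2$ and $c_4$, its class is $\pm3(2c_1+c_5)$ or $\pm3(2c_1-c_5)$, and replacing $\varphi_i$ by $\varphi_iT_4$ exchanges these two possibilities. We choose the first. It gives the relation $3c_1=0$, so $G(Y_{2m})=1$.

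\smallskip
\emph{The case $k=2m+1$ with $m\ge2$.} By Lemma~\ref{moves}, $Y_{2m}\sim V\cdot c_2c_4\cdot p$ for some word $V$. Since $c_4$ fixes $c_2$, a cyclic permutation of ${}_{c_4}W$ is
\[
{}_{c_4}p\cdot c_2\cdot R,\qquad R:={}_{c_4}(d_{2,1}\,d_{4,2}\,N_0).
\]
The curves $p$ and $c_4$ meet once, so $p\cdot{}_{c_4}p\sim c_4\cdot p$ by \eqref{braid}. Hence
\begin{align*}
Y_{2m}\cdot{}_{c_4}W&\sim V\cdot c_2c_4\cdot p\cdot{}_{c_4}p\cdot c_2\cdot R\\
&\sim V\cdot c_2c_4^2\cdot p\cdot c_2\cdot R\\
&\sim V\cdot c_2^2c_4^2\cdot{}_{c_2^{-1}}p\cdot R .
\end{align*}
Let $Y_{2m+1}$ be the result of a lantern substitution on $c_2^2c_4^2$. Its type is $(4m+6,\,8m+2)$, as required. It still contains $R$, so $c_2\in\nc{Y_{2m+1}}$ by Lemma~\ref{loops}(1) conjugated by $c_4$. By Lemma~\ref{group}, $G(Y_{2m+1})=G(Y_{2m}\cdot{}_{c_4}W)=1$.

\smallskip
In all cases the total space is simply connected. By Lemma~\ref{inv} it has $\chi_h=k-1$, $K^2=6k-10$, $b_2^+=2k-3$ and $b_2^-=4k-1$. Lemma~\ref{min} completes the proof.
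\end{proof}

\begin{thm}\label{geo}
\begin{enumerate}
\item A pair of integers $(\chi_h,K^2)$ is realized by a genus two Lefschetz fibration with minimal, simply connected total space if and only if
\[
\max(0,\,2\chi_h-6)\le K^2\le 6\chi_h-4 .
\]
\item A genus two Lefschetz fibration of type $(n,s)$ exists if and only if either $n+2s=10k$ for an integer $k\ge2$ and $0\le s\le4k-2$, or $(n,s)$ is one of $(6,2)$, $(4,3)$, $(6,7)$, $(12,19)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) A minimal simply connected symplectic $4$-manifold has $K^2\ge0$ \cite{Ta,Liu}. By Lemma~\ref{inv}, the other two inequalities say that $0\le s\le 4k-2$, which holds by Proposition~\ref{bound}.

Conversely, Nakamura \cite[Theorem 1]{Na} realized all pairs with $\max(0,2\chi_h-6)\le K^2\le\frac{11}2\chi_h-3$. We use his theorem only for $K^2\le5\chi_h-3$. The remaining pairs have $\chi_h=k-1$ and $K^2=5\chi_h+j-5$ with $3\le j\le k$. The relator $Y_j\,W^{k-j}$ has $n+2s=10k$ and $s=3k+j-2$, so it has these invariants. Its total space is simply connected because $G(Y_j)=1$, and it is minimal by Lemma~\ref{min}.

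(2) By Proposition~\ref{bound}, a type other than $(4,3)$, $(6,7)$ and $(12,19)$ has $s\le4k-2$. If $k=1$, the inequality $n+7s\ge20$ then leaves only $(6,2)$. So the condition is necessary.

The types $(6,2)$ and $(4,3)$ occur in Lemma~\ref{blocks}. The types $(6,7)$ and $(12,19)$ are those of Xiao's fibrations \cite{Xi}; see also \cite{Sz}. If $k\ge2$ and $0\le s\le4k-2$, part (1) provides a fibration whenever $2k+s-8\ge0$. Six types remain. The relators $\varrho$ and $\varrho_1$ have types $(30,0)$ and $(28,1)$. The types $(20,0)$, $(18,1)$, $(16,2)$ and $(14,3)$ are those of $(c_1c_2c_3c_4c_5^2c_4c_3c_2c_1)^2$ and of the first three of its four successive lantern substitutions in \cite{EG}; see also \cite{Pa}.
\end{proof}

\begin{rmk}
By Theorem~\ref{geo}, the types $(8,11)$, $(10,15)$ and $(2k+2,4k-1)$ for $k\ge6$ do not occur, although they satisfy the inequalities of \cite{BK,Na}. The rational blowdowns in Theorem~\ref{ten} are successive, and we do not claim that the ten spheres lie disjointly in $K3\#2\CPb$. We also leave open whether, for $k\ge4$, the relator $Y_k$ can be reached from a relator of type $(10k,0)$ by lantern substitutions alone.
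\end{rmk}

\end{document}
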